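# Boundary qKZ equations with non-diagonal K-operators: Jackson integrals and explicit bases of solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reshetikhin, Stokman and Vlaar solved the boundary quantum Knizhnik–Zamolodchikov equations of quantum affine $\mathfrak{sl}_2$ by Jackson integrals, and later by contour integrals, assuming that both K-operators are diagonal. We remove this assumption. For Verma modules of arbitrary complex spins we extend their theorem to triangular K-operators. For finite-dimensional modules of arbitrary spins and fully non-diagonal K-operators we construct Jackson integral solutions under one constraint on the boundary parameters. For generic boundary parameters, with no constraint, we construct a basis of solutions given by convergent series of explicit contour integrals.

## 1. Introduction

The boundary qKZ equations are

$$f(y+\tau \mathbf e_r)=\Xi_r(y)f(y),\qquad r=1,\dots,N, \tag{1.1}$$

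where $\Xi_r$ is a product of R-operators and two K-operators $K^\pm$.

**Known results.** For diagonal $K^\pm$, Jackson integral solutions were found in [RSV1] for spin $\frac12$ and in [RSV2, Theorem 6.2] for arbitrary complex spins. A basis of contour integral solutions, again for diagonal $K^\pm$, was constructed in [RSV3]. That paper lists integral solutions and bases for other K-matrices as an open problem.

For non-diagonal $K^\pm$ and spin $\frac12$, Stokman and Vlaar [SV] obtained a solution for generic parameters from the nonsymmetric basic hypergeometric function. Laurent polynomial solutions exist for special parameters [SV, Sh, C, FV]. Baseilhac and Kojima [BK] found particular integral solutions for a triangular boundary. For generic parameters, general theory gives bases of power series solutions with recursively defined coefficients [vMS, Appendix]. To our knowledge, no closed formula for a basis was known for generic non-diagonal $K^\pm$ and general $N$, even for spin $\frac12$.

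**New results.**

- **Theorem A** extends [RSV2, Theorem 6.2] to upper triangular $K^\pm$, for all complex spins. The original theorem is the case $\kappa_\pm=0$.
- **Theorem B** gives Jackson integral solutions for fully non-diagonal $K^\pm$ and all finite-dimensional spins, under one constraint of the type found by Nepomechie [Ne].
- **Theorem C**, the main result, removes the constraint. It gives an explicit basis of solutions for all finite-dimensional spins and all non-resonant boundary parameters.

Theorem C assumes $\Re\tau<0<\Re\eta$ and a positivity condition, which is automatic if $e^{2\tau}$ or $e^{2\eta}$ is real. Its solutions are convergent series of integrals, similar to Fredholm series, rather than single integrals.

**Ideas used.** We reduce (1.1) to a scalar system, in the spirit of the Cherednik–Matsuo correspondence (see [SV]) and of separation of variables [MN]. The reduction uses product covectors known as shock measures of the exclusion process [KJS]. The sums in Theorem B are Jackson integrals of type $BC$ (see [IN]) containing the kernel function of [KNS]. The series in Theorem C is modelled on instanton partition functions. Its difference equations come from a version of Nekrasov's $qq$-character argument [N], and its convergence from a random matrix estimate as in [FM].

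## 2. Setting and statements

Put

$$q=e^{2\tau},\qquad h=e^{\eta},\qquad t=h^2,\qquad p=q/t .$$

Throughout, $0<|q|<1$ and $t$ is not a root of unity. We write $(x_1,\dots,x_k)_\infty=\prod_j\prod_{i\ge0}(1-q^ix_j)$ and $(x;t)_m=\prod_{i=0}^{m-1}(1-t^ix)$. Our $y_r$ is the $t_r$ of [RSV2].

Let $W$ be the group generated by $s_0:y_1\mapsto -y_1$, the transpositions $s_i:y_i\leftrightarrow y_{i+1}$, and $s_N:y_N\mapsto\tau-y_N$. Put

$$C_{s_0}=K^-_1(y_1),\qquad C_{s_i}=(\mathcal P\mathcal R)_{i,i+1}(y_{i+1}-y_i),\qquad C_{s_N}=K^+_N(\tfrac\tau2-y_N).$$

Here $\mathcal P$ is the flip, $\mathcal R$ is the R-operator of [RSV2], and spins are permuted along with variables. By the Yang–Baxter equation, the reflection equation and unitarity, these operators extend to a cocycle:

$$C_{ww'}(y)=C_w(w'y)C_{w'}(y).$$

The translation $y\mapsto y+\tau\mathbf e_r$ equals $s_r\cdots s_{N-1}s_Ns_{N-1}\cdots s_1s_0s_1\cdots s_{r-1}$, and its cocycle is $\Xi_r$.

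### 2.1. Verma modules

The Verma module $M^\ell$ has a basis $m_1,m_2,\dots$. Let $\mathsf e,\mathsf k$ be the actions of the generators $e_1,e^{\eta h_1}$ of [RSV2]. Thus $\mathsf e m_i\in\mathbb Cm_{i-1}$ and $\mathsf km_i=t^{\ell+1-i}m_i$. The diagonal K-operator is

$$K^\xi(x)m_i=\prod_{j=1}^{i-1}\frac{\sinh(\xi-x+(\ell+\frac12-j)\eta)}{\sinh(\xi+x+(\ell+\frac12-j)\eta)}\;m_i .$$

With $\operatorname{Exp}(x)=\sum_{m\ge0}(-1)^mt^{m(m-1)/2}x^m/(t;t)_m$, define

$$K^{\xi,\kappa}(x)=\operatorname{Exp}(\kappa e^{-x}\mathsf e)\,K^\xi(x)\operatorname{Exp}(\kappa e^{x}\mathsf e)^{-1}.$$

For spin $\frac12$ this is the usual upper triangular K-matrix, with corner entry $\kappa e^\xi\sinh 2x/((1-t)\sinh(\xi+x))$.

Let $M(S)\subset M^{\ell_1}\otimes\dots\otimes M^{\ell_N}$ be spanned by the vectors $\otimes_r m_{i_r}$ with $\sum_r(i_r-1)=S$. Put

$$\mathsf E=\sum_r e^{y_r}\mathsf k_1^{-1}\cdots \mathsf k_{r-1}^{-1}\mathsf e_r,\qquad \mathsf F=\sum_re^{\tau/2-y_r}\mathsf e_r\mathsf k_{r+1}^{-1}\cdots\mathsf k_N^{-1},$$

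and $\lambda_\pm=e^{2\xi_\pm+\eta-\tau/2}\,t^{\ell_1+\dots+\ell_N-S}$.

**Theorem A.** *The operators $K^{\xi,\kappa}$ satisfy the reflection equation. Let $\ell_r,\xi_\pm,\kappa_\pm\in\mathbb C$, with $\lambda_+\lambda_-t^i\neq1$ for $0\le i<S$, and put*

$$G_S(y)=\operatorname{Exp}(\kappa_-\mathsf E)\sum_{m=0}^S\prod_{i=0}^{m-1}\frac{(\kappa_--\lambda_+\kappa_+t^i)(\mathsf E-\lambda_-t^i\mathsf F)}{(1-t^{i+1})(1-\lambda_+\lambda_-t^i)} .$$

*If $f$ is an $M(S)$-valued solution of (1.1) for $K^\pm=K^{\xi_\pm}$, then $G_Sf$ is a solution for $K^\pm=K^{\xi_\pm,\kappa_\pm}$. In particular, [RSV2, Theorem 6.2] holds for these K-operators, with the same weights and convergence domain, once $G_S$ is applied to the Bethe vector.*

### 2.2. Fully non-diagonal K-matrices

First take $n$ sites of spin $\frac12$. Up to a scalar function, the general K-matrix of [dVG] is

$$K(x)=\begin{pmatrix}k_1e^x+k_2e^{-x}&2k_3\sinh2x\\2k_4\sinh 2x&k_1e^{-x}+k_2e^x\end{pmatrix}.$$

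Any pair $K^\pm$ with nonzero off-diagonal entries can be written, with $a,b,c,d,\alpha,\beta\in\mathbb C^*$, as

$$\begin{aligned}K^-:&\quad (k_1:k_2:k_3:k_4)=(-a-b:\,1+ab:\,-\beta:\,ab/\beta),\\ K^+:&\quad (k_1:k_2:k_3:k_4)=(1+qcd:\,-e^\tau(c+d):\,qcd\,\alpha e^{-\tau/2}:\,-e^{\tau/2}/\alpha).\end{aligned}\tag{2.1}$$

Rescaling $K^\pm$ by rational functions of $e^x$ multiplies $\Xi_r$ by a scalar rational function of $e^{y_r}$. This is undone by multiplying $f$ by one-variable ratios of infinite shifted factorials in base $e^\tau$. So we may normalize $K^\pm$ freely.

Put $z_j=e^{2y_j}$ and $f=\bigotimes_j\operatorname{diag}(1,e^{y_j})\,g$. In the finite-dimensional case we always work with $g$. In this gauge

$$C_{s_i}=1-\frac{z_i-z_{i+1}}{z_i-tz_{i+1}}\,e_i\qquad(1\le i<n),$$

where $e_i$ is the matrix $\omega\omega^T$, $\omega=(0,1,-h,0)^T$, acting on sites $i,i+1$. Write $\langle x|=(1,x)$. After normalization, (2.1) says that $C_{s_0}$ acts on site $1$ and $C_{s_n}$ on site $n$ by

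$$\begin{aligned}\langle\beta|C_{s_0}&=\langle\beta|,&\langle \tfrac\beta{ab}|C_{s_0}&=\frac{(z_1-a)(z_1-b)}{(1-az_1)(1-bz_1)}\langle \tfrac\beta{ab}|,\\ \langle\alpha|C_{s_n}&=\langle\alpha|,&\langle qcd\alpha|C_{s_n}&=\frac{q(1-cz_n)(1-dz_n)}{(z_n-qc)(z_n-qd)}\langle qcd\alpha|.\end{aligned}\tag{2.2}$$

Define

$$\alpha_j=h^{j-n}\alpha,\qquad \nu=\beta/\alpha_1,\qquad \nu'=qabcd\,t^{n-1}/\nu .$$

A constant diagonal conjugation rescales $\alpha$ and $\beta$ together, so the essential boundary parameters are $(a,b,c,d;\nu)$. We assume

$$ab\ne1,\qquad qcd\ne1,\qquad \nu\notin\{t^j,\,abt^j:0\le j<n\}.\tag{2.3}$$

**Higher spins.** Let $\ell_r\in\frac12\mathbb Z_{>0}$ and $n=\sum_r2\ell_r$. Split $\{1,\dots,n\}$ into consecutive blocks of sizes $2\ell_r$. Define

$$H=\{y:\ y_j-y_{j+1}=\eta\},\qquad V^{\underline\ell}=\bigcap_j\ker e_j,$$

where $j$ runs over the indices with $j,j+1$ in the same block. The centres of the blocks are coordinates on $H\cong\mathbb C^N$. In the original gauge, $V^{\underline\ell}$ is $\bigotimes_r\operatorname{Sym}^{2\ell_r}\mathbb C^2$.

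The higher-spin R- and K-operators are given by the fusion formulas [RSV2, Propositions 3.3 and 4.3]. Let $T_r\in W$ translate the whole $r$-th block by $\tau$. The higher-spin transport operator $\Xi_r$ is then the restriction of $C_{T_r}$ to $H$ and $V^{\underline\ell}$. This is [RSV2, Proposition 8.1], iterated. Its proof uses only the fusion formulas and the R-operator relations, so it applies to any $K^\pm$.

**From scalars to vectors.** Let $q_j$ denote the shift $y_j\mapsto y_j+\tau$, that is, $z_j\mapsto qz_j$. For $J\subset\{1,\dots,n\}$ put $q^J=\prod_{j\in J}q_j$ and

$$v=\langle\alpha_1|\otimes\dots\otimes\langle\alpha_n|,\qquad v_J(z)=v\,C_{q^J}(z).$$

By Lemma 4.1 below, the $v_J$ form a basis, and the dual basis vectors $v^J(z)$ restrict to $V^{\underline\ell}$-valued functions on $H$. For a scalar function $F$ put

$$g_F(z)=\sum_JF(q^Jz)\,v^J(z).\tag{2.4}$$

**Theorem B.** *Assume (2.3), $\nu'=t^S$ with $S\in\mathbb Z_{\ge0}$, and $|\nu|<|t|^j$ for $0\le j<S$. Fix a generic $u^0\in(\mathbb C^*)^S$. For $m\in\mathbb Z^S$ put $u_i=u_i^0q^{m_i}$ and*

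$$\Theta(u;z)=\prod_{i=1}^S\Big[(\nu t^{2i-S-1})^{m_i}(1-u_i^2)\prod_{e\in\mathcal E}\frac{(qu_i/e)_\infty}{(eu_i)_\infty}\Big]\prod_{i<k}\prod_\pm(1-u_iu_k^{\pm1})\frac{(pu_iu_k^{\pm1})_\infty}{(tu_iu_k^{\pm1})_\infty},$$

*where $\mathcal E$ is the list $h/a,\ h/b,\ h/c,\ h/d,\ z_j/h,\ q/(hz_j)$ with $1\le j\le n$. Then $F=\sum_{m\in\mathbb Z^S}\Theta(u;z)$ converges to a meromorphic function, and $g_F|_H$ solves the boundary qKZ equations in $V^{\underline\ell}$.*

### 2.3. The unconstrained solutions

Let $|t|>1$ and assume

$$\Re\chi_k>0\ \text{ for all }k\ge1,\qquad\text{where }\chi_k=(1-q^k)(1-t^{-k}).\tag{2.5}$$

This holds if $q$ or $t$ is real, and also if $|q|^2+|t|^{-2}<1$. Put

$$\sigma(x)=\frac{(1-qx)(1-x/t)}{(1-x)(1-px)},\qquad c_0=\frac{1-p}{(1-q)(1-1/t)},\qquad \Pi(u,u')=\frac{\sigma(uu')\sigma(puu')}{\sigma(u/u')\sigma(u'/u)}.$$

Fix $I\subset\{1,\dots,n\}$, and put $s=\nu t^{-|I|}/d$ and $\rho=|s|/|p|^{1/2}$. Define

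$$B(x)=\frac{(s-x)(d-x)}{(1-sx)(1-dx)}\prod_{j\in I}\frac{(z_j-x)(1-z_jx/t)}{(1-z_jx)(z_j/t-x)},$$

$$\begin{aligned}R(x)={}&\nu'\,\frac{1-p^2x^2}{1-x^2}\cdot\frac{(1-x/a)(1-x/b)(1-x/c)(1-x/d)(1-psx)}{(1-pax)(1-pbx)(1-pcx)(1-px/d)(1-px/s)}\\&\times\prod_{k\notin I}\frac{(1-px/z_k)(1-xz_k/t)}{(1-qx/z_k)(1-xz_k)}\prod_{j\in I}\frac{(1-xz_j/t)(1-pxz_j)}{(1-xz_j)(1-pxz_j/t)},\end{aligned}$$

and $\varphi(u)=\sigma(pu^2)R(u)/B(u)$. For a function $O(u)$ let

$$\langle O\rangle_m=\frac{c_0^m}{m!}\oint_{|u_1|=\dots=|u_m|=\rho}\ \prod_{i<j}\Pi(u_i,u_j)\prod_{i=1}^mO(u_i)\varphi(u_i)\frac{du_i}{2\pi\mathrm i\,u_i},$$

with $\langle O\rangle_0=1$ and $\langle O\rangle_{-1}=0$. Our scalar functions are

$$F_I=\Gamma_IZ_I,\qquad Z_I=\sum_{m\ge0}\langle1\rangle_m,$$

where

$$\begin{aligned}\Gamma_I={}&\prod_{k\notin I}(sd)^{y_k/\tau}\frac{(sz_k,dz_k)_\infty}{(z_k/s,z_k/d)_\infty}\ \prod_{j\in I}(\nu')^{y_j/\tau}\frac{(z_j^2,paz_j,pbz_j,pcz_j,pz_j/d,pz_j/s)_\infty}{(pz_j^2,z_j/a,z_j/b,z_j/c,z_j/d,psz_j)_\infty}\\&\times\prod_{j\in I,\,k\notin I}\frac{(qz_j/z_k,\,z_jz_k)_\infty}{(pz_j/z_k,\,z_jz_k/t)_\infty}\ \prod_{\substack{j,j'\in I\\ j<j'}}\frac{(z_jz_{j'},\,pz_jz_{j'}/t)_\infty}{(z_jz_{j'}/t,\,pz_jz_{j'})_\infty}.\end{aligned}$$

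Call $(a,b,c,d;\nu)$ **non-resonant** if no product or quotient of two of $a,b,c,d$ lies in $q^{\mathbb Z}$, and

$$\nu\notin q^{\mathbb Z}t^{\mathbb Z}\cdot\{1,ab,ac,ad,bc,bd,cd,abcd\}.$$

Let $\mathcal I$ be the set of those $I$ that meet every block in a final segment, possibly empty. Then $|\mathcal I|=\dim V^{\underline\ell}$.

**Theorem C.** *Assume $|q|<1<|t|$ and (2.5), and let the spins $\ell_r\in\frac12\mathbb Z_{>0}$ be arbitrary.*

*(i) Fix $a,b,c,d,\nu\in\mathbb C^*$ with $qcd\neq1$ and $\nu\notin\{1,t,\dots,t^{n-1}\}$. Take the boundary parameters $(\varepsilon a,\varepsilon b,\varepsilon c,d/\varepsilon;\nu)$ with $\varepsilon\ne0$ sufficiently small. Then each $Z_I$ converges on the domain (6.1), and $g_{F_I}$ extends meromorphically to $\mathbb C^n$. The restrictions $g_{F_I}|_H$, $I\in\mathcal I$, form a basis of the meromorphic solutions of the boundary qKZ equations in $V^{\underline\ell}$ over the field of $\tau\mathbb Z^N$-periodic meromorphic functions.*

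*(ii) Let $(a,b,c,d;\nu)$ be non-resonant and $m\ge0$. Its system is equivalent to the system for $(q^ma,q^mb,q^mc,q^{-m}d;\nu)$. The equivalence is given by an explicit matrix, rational in the $e^{y_r}$, times a scalar product of shifted factorials. Hence (i), with $\varepsilon=q^m$ and $m$ large, gives an explicit basis for all non-resonant boundary parameters.*

## 3. Proof of Theorem A

Let $C$ be the cocycle for the diagonal K-operators. Call an operator $X(y)$ *$s$-covariant* if $X(sy)C_s(y)=C_s(y)X(y)$. Sums and products of $s$-covariant operators are $s$-covariant.

The operators $\mathsf E$ and $e^{-\tau/2}\mathsf F$ are the actions of the Chevalley generators $e_1$ and $f_0$ on $\bigotimes_rM^{\ell_r}(-y_r)$. Hence they commute with each other, and they are $s_i$-covariant for $1\le i<N$. The same covariance follows for $G_S$.

Let $\mathsf K=\mathsf k_1\cdots\mathsf k_N$ and

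$$\mathsf Z_-=\mathsf E-e^{2\xi_-+\eta-\tau/2}\,\mathsf F\mathsf K,\qquad \mathsf Z_+=\mathsf F-e^{2\xi_++\eta-\tau/2}\,\mathsf E\mathsf K.$$

The definition of $K^\xi$ gives

$$\mathsf e\,(e^{-x}-e^{2\xi+\eta+x}\mathsf k)K^\xi(x)=K^\xi(x)\,\mathsf e\,(e^{x}-e^{2\xi+\eta-x}\mathsf k).$$

So the part of $\mathsf Z_-$ containing $\mathsf e_1$ is $s_0$-covariant. Its other terms are independent of $y_1$ and diagonal on site $1$. Thus $\mathsf Z_-$ is $s_0$-covariant. In the same way, with $x=\tau/2-y_N$, the operator $\mathsf Z_+$ is $s_N$-covariant. On $M(S)$ we have

$$\mathsf Z_-^m=\prod_{i=0}^{m-1}(\mathsf E-\lambda_-t^i\mathsf F),\qquad \mathsf Z_+^m=\prod_{i=0}^{m-1}(\mathsf F-\lambda_+t^i\mathsf E).$$

Heine's $q$-analogue of Euler's transformation [GR, (1.4.3)], in base $t$, gives an identity of formal power series in $\mathsf E,\mathsf F$:

$$\operatorname{Exp}(\kappa_-\mathsf E)\,{}_2\phi_1\!\left(\begin{matrix}\lambda_-\mathsf F/\mathsf E,\ \lambda_+\kappa_+/\kappa_-\\ \lambda_+\lambda_-\end{matrix};t,\kappa_-\mathsf E\right)=\operatorname{Exp}(\kappa_+\mathsf F)\,{}_2\phi_1\!\left(\begin{matrix}\lambda_+\mathsf E/\mathsf F,\ \lambda_-\kappa_-/\kappa_+\\ \lambda_+\lambda_-\end{matrix};t,\kappa_+\mathsf F\right).$$

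Its coefficients are polynomial in $\kappa_\pm$, and only degrees at most $S$ act nontrivially on $M(S)$. Hence, on $M(S)$,

$$G_S=\operatorname{Exp}(\kappa_-\mathsf E)\,P_-(\mathsf Z_-)=\operatorname{Exp}(\kappa_+\mathsf F)\,P_+(\mathsf Z_+)\tag{3.1}$$

for polynomials $P_\pm$ with constant coefficients.

If $XY=tYX$, then $\operatorname{Exp}(X+Y)=\operatorname{Exp}(X)\operatorname{Exp}(Y)$. Apply this with $X=\kappa e^{y_1}\mathsf e_1$ and $Y=\kappa\mathsf E-X$. Since $Y$ is $s_0$-covariant,

$$\operatorname{Exp}(\kappa\mathsf E(s_0y))\,K_1^{\xi}(y_1)=K_1^{\xi,\kappa}(y_1)\operatorname{Exp}(\kappa\mathsf E(y)).$$

For $N=2$, this and $s_1$-covariance carry the reflection equation for $K^\xi$ into that for $K^{\xi,\kappa}$. The same identity holds for $\mathsf F$ and $s_N$ on site $N$.

By (3.1), $G_S$ therefore intertwines the diagonal and triangular cocycles on every generator of $W$. So it intertwines their transport operators. ∎

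## 4. Reduction to a scalar system

Assume (2.3). For $0\le m\le n$ put

$$\psi_m=\langle t\alpha_1|\otimes\dots\otimes\langle t\alpha_m|\otimes\langle\alpha_{m+1}|\otimes\dots\otimes\langle\alpha_n|,$$

so that $\psi_0=v$. Since $(\langle x|\otimes\langle x'|)\omega=x'-hx$, a computation on two sites gives, for $1\le i<n$,

$$\psi_me_i=0\quad(m\ne i),\qquad \psi_ie_i=(1+t)\psi_i-t\psi_{i-1}-\psi_{i+1}.\tag{4.1}$$

By (2.2), $C_{s_0}=1+k(z_1)e_0$ with a constant matrix $e_0$ and $k(z)=(z^2-1)/((1-az)(1-bz))$. Expanding $\langle\alpha_1|$ in the two eigenvectors gives

$$ve_0=\frac{ab(1-\nu)}\nu\,\psi_0+\gamma(\psi_1-\psi_0),\qquad \gamma=\frac{(1-\nu)(\nu-ab)}{\nu(t-1)}\ne0.\tag{4.2}$$

Let $W'=\langle s_1,\dots,s_n\rangle$ and $W_0=\langle s_0,\dots,s_{n-1}\rangle$. By (2.2) and (4.1), $vC_w=v$ for $w\in W'$. If $w\in W_0$ inverts exactly the variables indexed by $J$, then $w\in W'q^J$, so $vC_w=v_J$.

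Call $J$ *good* if it meets every block in an initial segment.

**Lemma 4.1.** *The $v_J(z)$ form a basis for generic $z$. At a generic point of $H$, all $v^J$ are regular and lie in $V^{\underline\ell}$, the $v_J$ with $J$ good are regular, and the $v^J$ with $J$ good form a basis of $V^{\underline\ell}$.*

*Proof.* Let $\mathcal O$ be the algebra generated by all $z_j^{\pm1}$, $(1-z_j^2)^{-1}$ and $(z_i-z_j^{\pm1})^{-1}$ with $i\ne j$. Let $\mathcal C$ be the space of constant covectors in the $\mathcal O$-span of the $v_J$.

If $\lambda=\sum_{w\in W_0}c_w(z)vC_w(z)$ is constant and $0\le i<n$, then

$$\lambda C_{s_i}(z)=\sum_wc_w(s_iz)\,vC_{ws_i}(z).$$

Hence $\mathcal C$ is stable under $e_0,\dots,e_{n-1}$.

We claim that $v$ generates all covectors under these operators. By (4.2) and (4.1) it generates $\psi_0,\dots,\psi_n$. The last two span $v'\otimes(\mathbb C^2)^*$, where $v'$ is the covector $v$ for $n-1$ sites with $\nu$ replaced by $\nu/t$. The claim follows by induction on $n$, using (2.3).

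So the $2^n$ covectors $v_J$ form a basis, and the $v^J$ have entries in $\mathcal O$. In particular the $v^J$ are regular at generic points of $H$ and of its permuted copies.

The cocycle property gives $v^J(z)=C_{s_j}(s_jz)\,v^{s_jJ}(s_jz)$. At $z_j=tz_{j+1}$ the first factor is $1-e_j/(1+t)$, whose image is $\ker e_j$. Hence $v^J\in V^{\underline\ell}$ on $H$.

For good $J$, compute $v_J$ by moving the variables $z_j$, $j\in J$, in increasing order to the left boundary and reflecting them. No ratio of two variables of one block occurs as an argument, so $v_J$ is regular at generic points of $H$. The relations $v_Jv^{J'}=\delta_{JJ'}$ then show that the good $v^J$ are independent on $H$. Their number is $\dim V^{\underline\ell}$. ∎

Define

$$P(x)=(1-ax)(1-bx)(1-cx)(1-dx),\qquad X(x)=x+p/x,\qquad E=-(1-\nu)(1-\nu'),$$

$$A(x)=\frac{P(x)}{(1-x^2)(1-x^2/p)}\prod_{j=1}^n\frac{(z_j-tx)(q/z_j-tx)}{tx}.$$

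We call the $2n$ numbers $z_j,\,q/z_j$ *nodes*. We shall use the following properties:

$$A(p/x)=0\text{ at every node }x,\qquad A\sim X^n\ \ (x\to0),\qquad A\sim\nu\nu'X^n\ \ (x\to\infty).\tag{4.3}$$

Write $F^x=F(q_jz)$ for $x=z_j$, and $F^x=F(q_j^{-1}z)$ for $x=q/z_j$. The **scalar system** consists of the equations

$$\sum_{x\in\mathcal X}\frac{A(x)\,(F^x-F)}{\prod_{x'\in\mathcal X\setminus\{x\}}(X(x)-X(x'))}=EF,\tag{4.4}$$

one for each set $\mathcal X$ of $n+1$ nodes that meets every pair $\{z_j,q/z_j\}$.

**Proposition 4.2.** *If $F$ satisfies (4.4), then $g_F$ solves the spin-$\frac12$ boundary qKZ equations. The matrices of the transport operators in the basis $v^J$ depend only on the system (4.4).*

*Proof.* Take a generic point and any vector $g$ there. Extend $g$ to the $W$-orbit of that point by $g(wz)=C_w(z)g(z)$. We first show that the $W'$-invariant function $F=vg$ satisfies (4.4) on this orbit.

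Put $U_m=\psi_mg$, $\delta_j=(F(q_jz)-F(z))/k(z_j)$ and

$$\pi_j^{(m)}=\prod_{i\le m,\ i\ne j}\frac{z_i-tz_j}{z_i-z_j}.$$

We claim that

$$\gamma U_m=\sum_{j\le m}\pi^{(m)}_j\delta_j+\frac{(1-\nu)(1-abt^m/\nu)}{t-1}\,F.\tag{4.5}$$

For $m=0,1$ this follows from (4.2), since $\delta_1=ve_0g$. By (4.1),

$$U_{m+1}=(1+t)U_m-tU_{m-1}+\frac{z_m-tz_{m+1}}{z_m-z_{m+1}}\big(U_m(s_mz)-U_m(z)\big).$$

The right side of (4.5) satisfies the same recursion. This is immediate for the coefficients of $F$, $\delta_m$ and $\delta_{m+1}$. For $\delta_j$ with $j<m$ it is the identity

$$r_mr_{m+1}-(1+t)r_m+t=\frac{z_m-tz_{m+1}}{z_m-z_{m+1}}(r_{m+1}-r_m),\qquad r_i=\frac{z_i-tz_j}{z_i-z_j}.$$

This proves (4.5).

The covector $(t-qcd)\psi_{n-1}+(qcd-1)\psi_n$ has last tensor factor proportional to $\langle qcd\alpha|$. Put $\vartheta(z)=(1-cz)(1-dz)/z$. By (2.2), the function

$$\gamma\,\vartheta(z_n)\big((t-qcd)U_{n-1}+(qcd-1)U_n\big)$$

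is invariant under $z_n\mapsto q/z_n$. By (4.5) it equals

$$\vartheta(z_n)\Big[-EF+(qcd-1)\pi_n^{(n)}\delta_n+(t-1)\sum_{j<n}\frac{z_n-qcd\,z_j}{z_n-z_j}\,\pi_j^{(n-1)}\delta_j\Big].$$

We have $\vartheta(z)-\vartheta(q/z)=(1-qcd)(1/z-z/q)$, and

$$\vartheta(z)\frac{z-qcd\,z_j}{z-z_j}=\frac{(1-qcd)z_j\vartheta(z_j)}{z-z_j}+cd\Big(z+\frac qz\Big)+\text{const}.$$

After division by $(1-qcd)(1/z_n-z_n/q)$, the invariance therefore reads

$$\sum_{x=z_n,\,q/z_n}\frac{P(x)(F^x-F)}{(1-x^2)(1-x^2/q)}\prod_{i<n}\frac{z_i-tx}{z_i-x}+\sum_{j<n}\frac{q(1-t)P(z_j)\,\pi_j^{(n-1)}(F^{z_j}-F)}{(1-z_j^2)(z_n-z_j)(q/z_n-z_j)}=EF.$$

Since $X(x)-X(z)=(z-x)(q/z-tx)/(tx)$, this is (4.4) for $\mathcal X=\{z_1,\dots,z_n,q/z_n\}$. The other equations follow by $W'$-invariance.

Now let $F$ be any solution of (4.4), and put $\Phi(z)=(F(q^Jz))_J$. We express $\Phi(q_rz)$ through $\Phi(z)$. If $r\notin J$, then $F(q_rq^Jz)$ is already an entry of $\Phi(z)$. If $r\in J$, use (4.4) at $z'=q^Jz$ with

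$$\mathcal X=\{z'_r\}\cup\{q/z'_j:j\in J\}\cup\{z'_j:j\notin J\}.$$

This equation contains $F(q_rq^Jz)$ with nonzero coefficient, and otherwise only entries of $\Phi(z)$. Hence

$$\Phi(q_rz)=\mathcal A_r(z)\Phi(z)$$

for a rational matrix $\mathcal A_r$ determined by (4.4).

Let $V(z)$ be the matrix with rows $v_J(z)$. For $F=vg$ as above we have $\Phi=Vg$, and the initial vector was arbitrary. Therefore $V(q_rz)C_{q_r}(z)=\mathcal A_r(z)V(z)$. Both assertions follow, because $g_F=V^{-1}\Phi$. ∎

The proof shows that the qKZ equations for $g_F$ at $z$ require (4.4) only at the points $q^Jz$.

## 5. Proof of Theorem B

Put

$$\mathcal Y_u(x)=\prod_{i=1}^S\frac{t(1-xu_i/h)(1-x/(hu_i))}{(1-hxu_i)(1-hx/u_i)}.$$

Then $\mathcal Y_u(x)\mathcal Y_u(1/x)=1$, $\mathcal Y_u(\pm1)=1$ and $\mathcal Y_u(0)=t^S=\nu'$. The definition of $\Theta$ gives $\Theta^x=\mathcal Y_u(x)\Theta$ at every node $x$.

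The residue of $A(x)\mathcal Y_u(x)\,dx/x$ at $x=1/(hu_i)$ is

$$r_i(u_i)=\text{const}\cdot\frac{u_i^{-n}\prod_{e\in\mathcal E}(1-eu_i)}{(1-u_i^2)(1-qu_i^2)}\prod_{k\neq i}\prod_\pm\frac{1-tu_iu_k^{\pm1}}{1-u_iu_k^{\pm1}}.$$

The residue at $x=u_i/h$ is $r_i(1/u_i)$. Using $\nu t^S=qabcd\,t^{n-1}$ and $(x)_\infty=(1-x)(qx)_\infty$, we get

$$\Theta|_{u_i\to qu_i}\cdot r_i\big(1/(qu_i)\big)=\Theta\cdot r_i(u_i).\tag{5.1}$$

**Convergence.** In the cone $m_1\ge\dots\ge m_S\ge0$, all factors of $\Theta$ except $\prod_i(\nu t^{2i-S-1})^{m_i}$ are bounded. Moreover

$$\prod_{i\le k}|\nu t^{2i-S-1}|=|\nu t^{k-S}|^k<1\qquad(1\le k\le S),$$

so the sum over this cone converges absolutely. The recursion (5.1) is invariant under permutations and inversions of the $u_i$. Hence the same bound holds, up to a constant, on every other Weyl chamber.

The convergence is locally uniform outside a discrete set of values of each $z_j$, at which the terms have poles of bounded order. So $F$ is meromorphic, and all $F(q^Jz)$ restrict to $H$.

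**The equations.** Take $z$ generic, and put

$$\mu(x)=\frac{x-p/x}{\prod_{x'\in\mathcal X}(X(x)-X(x'))},\qquad\text{so that }\ \mu(p/x)=-\mu(x).$$

Consider the form $A(x)(\mathcal Y_u(x)-1)\mu(x)\,dx/x$. It is regular at $\pm1$ and $\pm\sqrt p$. By (4.3), it is regular at $p/x'$ for $x'\in\mathcal X$, and its residues at $0$ and $\infty$ add up to

$$-(\nu'-1)-\nu\nu'(1/\nu'-1)=-E.$$

The residue theorem gives

$$\sum_{x\in\mathcal X}\frac{A(x)(\mathcal Y_u(x)-1)}{\prod_{x'\ne x}(X(x)-X(x'))}-E=-\sum_i\Big[\mu\Big(\frac1{hu_i}\Big)r_i(u_i)+\mu\Big(\frac{u_i}h\Big)r_i\Big(\frac1{u_i}\Big)\Big].$$

Each term on the right is bounded on the lattice. Multiply by $\Theta$ and sum over the lattice. After the shift $u_i\to qu_i$, the second term in each bracket cancels the first, by (5.1) and $\mu(qu_i/h)=-\mu(1/(hu_i))$.

So $F$ satisfies (4.4). Proposition 4.2 and Lemma 4.1 finish the proof. ∎

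## 6. Proof of Theorem C(i)

In this section $a,b,c,d$ denote the scaled parameters. Thus $a,b,c,1/d,s$ are fixed multiples of $\varepsilon$, and $\nu'$ is a fixed multiple of $\varepsilon^2$. Put $\theta=|t|^{1/3}$, $L=|t|^{n+1}/|q|^2$ and

$$\mathcal D=\{0<|z_j|<\rho/\theta\ \ (j\in I),\qquad \theta|q|\rho<|z_k|<L\rho\ \ (k\notin I)\}.\tag{6.1}$$

We regard such domains as products of strips and half-planes in the variables $y_j$.

### Step 1. Convergence

For $z\in\mathcal D$ and $|u|=\rho$, the formulas for $R$ and $B$ give $\varphi(u)=O(\varepsilon^2)$ uniformly.

We have $\log\sigma(x)=\sum_k\chi_kx^k/k$ for $|x|<1$, and $c_0=\exp\sum_k(1-\chi_k)/k$. Put $\mathsf p_k=\sum_i(u_i/\rho)^k$. On the torus of integration,

$$c_0^m\prod_{i<j}\Pi(u_i,u_j)=\prod_{i\ne j}\Big(1-\frac{u_i}{u_j}\Big)\exp\sum_{k\ge1}\Big[\frac{1-\chi_k}k|\mathsf p_k|^2+\frac{\chi_k(1+p^k)\rho^{2k}}{2k}(\mathsf p_k^2-\mathsf p_{2k})\Big].$$

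The numbers $1-\chi_k$ decay geometrically, and their real parts are less than $1$ by (2.5). So there is $r\in(0,1)$ such that

$$\Re(1-\chi_k)+4\rho^{2k}\le r^k$$

for all $k$ and all small $\rho$. Since $|\chi_k|\le4$ and $|\mathsf p_{2k}|\le m$, for small $\rho$ we obtain

$$\Big|c_0^m\prod_{i<j}\Pi(u_i,u_j)\Big|\le2^m\,\frac{\prod_{i\ne j}(1-u_i/u_j)}{\prod_{i,j}(1-ru_i/u_j)}.$$

By the Molien–Weyl formula for the invariants of an $m\times m$ matrix, the average of the last fraction over the torus is $m!/(r;r)_m$. Hence

$$|\langle O\rangle_m|\le\Big(C|\varepsilon|^2\max_{|u|=\rho}|O(u)|\Big)^m\tag{6.2}$$

with $C$ independent of $m$, $z$ and $\varepsilon$.

Thus $Z_I$ converges for small $\varepsilon$. Substitute $z=\varepsilon\zeta$ and rescale the $u_i$ by $\varepsilon$. This shows that $Z_I=1+O(\varepsilon^2)$ is holomorphic in $(\zeta,\varepsilon)$, including at $\varepsilon=0$.

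### Step 2. An auxiliary function without jumps

The definitions give

$$B(x)B(1/x)=1,\qquad B(\pm1)=1,\qquad B(0)=\nu,\qquad R(0)=\nu',\qquad R(x)=\frac{A(1/x)}{(AB)(px)}.\tag{6.3}$$

Put $Y_x(u)=\sigma(u/x)/\sigma(ux)$. Since $\sigma(1/(px))=\sigma(x)$,

$$Y_xY_{1/x}=1,\qquad \Pi(x/p,u)Y_x(u)=Y_{p/x}(u),\qquad \Pi(x,u)Y_x(u)=Y_{1/(px)}(u).\tag{6.4}$$

Fix a generic $z\in\mathcal D$. For $0<|x|<2$ with $|x|\ne\rho,\,|p|\rho$, define

$$\begin{aligned}Q_m(x)={}&(AB)(x)\,\langle Y_x\rangle_m+\mathbf 1_{|x|>|p|\rho}\,(AB)(p/x)\,\langle Y_{p/x}\rangle_{m-1}\\&+\mathbf 1_{|x|<\rho}\,A(x)R(x)\frac{\sigma(px^2)}{\sigma(x^2)}\,\langle Y_{1/(px)}\rangle_{m-1}.\end{aligned}$$

**Claim.** *$Q_m$ extends meromorphically to $0<|x|<2$. Its only possible poles there are simple poles at $\pm1,\pm p,\pm\sqrt p$.*

First consider the coefficients. The poles of $B$ at $1/d$ and $z_j/t$ are cancelled by zeros of $A$. So in $\mathbb C^*$ the function $AB$ has poles only at $\pm1,\pm\sqrt p$, $1/s$ and $1/z_j$ with $j\in I$. Since $|s|,|z_j|<\rho$, the last two kinds give no poles of the first or second term where these terms are present. Also $R$ is holomorphic on $|x|\le\rho$, because $|s/p|>\rho$ and $|z_k/q|>\rho$ for $k\notin I$.

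Next consider the integrals. Within $|x|<2$, the function $Y_{p/x}(u)$ has poles only at $x=qpu$ and $x=pu/t$. The function $Y_{1/(px)}(u)$ has poles only at $x=u/q$ and $x=tu$. So the second integral is holomorphic on a neighbourhood of $|p|\rho\le|x|<2$, and the third on a neighbourhood of $|x|\le\rho$.

It remains to cross the two circles. The form $c_0\,\sigma(u/x)\,du/u$ has residue $1$ at $u=x/p$ and residue $-1$ at $u=x$. Let $\langle\cdot\rangle^+$ and $\langle\cdot\rangle^-$ denote the integrals over circles slightly larger and slightly smaller than $\rho$.

Move the contours one at a time. By (6.4), once one residue has been taken, the remaining variables meet no pole. Using (6.3), for $|x|$ near $|p|\rho$ we get

$$\langle Y_x\rangle^+_m-\langle Y_x\rangle^-_m=\frac{\varphi(x/p)}{\sigma(x^2/p)}\langle Y_{p/x}\rangle_{m-1}=\frac{(AB)(p/x)}{(AB)(x)}\langle Y_{p/x}\rangle_{m-1}.$$

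So on both sides of this circle, the first two terms of $Q_m$ add up to $(AB)(x)\langle Y_x\rangle_m^+$. For $|x|$ near $\rho$ we get

$$\langle Y_x\rangle^+_m-\langle Y_x\rangle^-_m=-\frac{R(x)\sigma(px^2)}{B(x)\sigma(x^2)}\langle Y_{1/(px)}\rangle_{m-1}.$$

So on both sides of this circle, the first and third terms add up to $(AB)(x)\langle Y_x\rangle^-_m$. This proves the claim.

### Step 3. Polynomiality

The function $x^nQ_m(x)$ is holomorphic on $|x|<|p|$. On $|p|/2\le|x|<2$, both $Y_x$ and $Y_{p/x}$ are $1+O(\varepsilon)$. By (6.2) and the maximum principle, $Q=\sum_mQ_m$ converges to a meromorphic function on $0<|x|<2$. By construction, $Q(x)=Q(p/x)$ for $|p|/2<|x|<2$.

Put

$$\Lambda(x)=Q(x)-\big(A(x)+A(p/x)\big)Z_I .$$

Since $B(\pm1)=Y_{\pm1}=1$, the function $\Lambda$ is regular at $\pm1$, and by symmetry at $\pm p$. At the fixed points $\pm\sqrt p$, symmetry excludes a simple pole. So $\Lambda$ extends to a holomorphic function on $\mathbb C^*$, invariant under $x\mapsto p/x$.

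As $x\to0$, both $Y_x$ and $Y_{1/(px)}$ tend to $1$. By (4.3) and (6.3),

$$\Lambda(x)/X(x)^n\longrightarrow(\nu+\nu'-1-\nu\nu')Z_I=EZ_I.$$

Hence **$\Lambda$ is a polynomial in $X$ of degree at most $n$, and its coefficient of $X^n$ is $EZ_I$.**

### Step 4. The scalar system

The product formulas for $\varphi$ and $\Gamma_I$ give the following multipliers, for $k\notin I$ and $j\in I$.

| shift | multiplier of $\varphi(u)$ | multiplier of $\Gamma_I$ |
|---|---|---|
| $q_k$ | $Y_{z_k}(u)$ | $B(z_k)$ |
| $q_k^{-1}$ | $Y_{q/z_k}(u)$ | $B(q/z_k)$ |
| $q_j$ | $Y_{1/(pz_j)}(u)$ | $R(z_j)\,\sigma(pz_j^2)/\sigma(z_j^2)$ |
| $q_j^{-1}$ | $Y_{z_j/t}(u)$ | $1/R(z_j/q)=(AB)(z_j/t)/A(q/z_j)$ |

Let $\mathcal D'\subset\mathcal D$ be defined by $|z_j|<|p|\rho$ for $j\in I$ and $|t|\rho<|z_k|<|q|L\rho$ for $k\notin I$. For $z\in\mathcal D'$, all points $q_i^{\pm1}z$ lie in $\mathcal D$.

At each of the following points only one term of $Q_m$ survives.

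- At $x=z_k$ it is the first term, since $A(p/z_k)=0$.
- At $x=z_k/t$ it is the second term, since $A(z_k/t)=0$.
- At $x=z_j$ it is the third term, since $B(z_j)=0$.
- At $x=z_j/t$ it is the first term, since $A(z_j/t)=0$.

We have $\Lambda(q/z_i)=\Lambda(z_i/t)$. Comparing with the table, we obtain at every node $x$

$$\Gamma_I\,\Lambda(x)=A(x)\,(F_I^x-F_I).$$

Lagrange's formula for the coefficient of $X^n$, at the $n+1$ points $X(x)$ with $x\in\mathcal X$, is now exactly (4.4). So $F_I$ satisfies the scalar system on $\mathcal D'$.

### Step 5. Continuation and restriction

Formula (2.4) defines $g_{F_I}$ on

$$\mathcal D''=\{z\in\mathcal D:\ |z_k|>\theta\rho\text{ for }k\notin I\}.$$

By the choice of $L$, there is a nonempty open set of $z$ for which all $q^Jz$ lie in $\mathcal D'$. There $g_{F_I}$ satisfies the qKZ equations, by Proposition 4.2. By analytic continuation, the $r$-th equation holds whenever $z$ and $q_rz$ both lie in $\mathcal D''$.

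The domain $\mathcal D''$ is a product of half-planes and of strips wider than $|\Re\tau|$. So the compatible equations extend $g_{F_I}$ to a meromorphic solution on $\mathbb C^n$.

Let $I\in\mathcal I$. Then $\mathcal D''$ meets $H$. Indeed, in each block we may give the variables outside $I$ the moduli $\dots,\rho|t|^{3/2},\rho|t|^{1/2}$, and those in $I$ the moduli $\rho|t|^{-1/2},\rho|t|^{-3/2},\dots$.

For $j\in I$ and $k\notin I$ in the same block, $|z_j/z_k|\le|t|^{-1}$ on $H$. Hence all $\Gamma_I(q^Jz)$ are finite and nonzero at generic points of $H$. By Lemma 4.1, $g_{F_I}$ restricts to a $V^{\underline\ell}$-valued meromorphic function on $H$. This restriction solves the higher-spin equations.

### Step 6. Linear independence

Put $z=\varepsilon\zeta$ and $\hat g_I=g_{F_I}/\Gamma_I$. By Step 1, $\hat g_I$ is meromorphic in $(\zeta,\varepsilon)$ on the rescaled domain $\mathcal D''$ times a disc around $\varepsilon=0$. It satisfies difference equations with coefficients rational in $(\zeta,\varepsilon)$. So it extends meromorphically to $(\mathbb C^*)^n$ times that disc.

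Restrict to $H$, and work over the field of meromorphic functions of $(\zeta,\varepsilon)$ there. Let $\operatorname{ord}$ be the order of vanishing along $\varepsilon=0$. It is preserved by the block shifts $T_r$. We have

$$\Xi_r\hat g_I=\gamma_{I,r}\,T_r\hat g_I,\qquad \gamma_{I,r}=T_r\Gamma_I/\Gamma_I.$$

In the product formula for $\gamma_{I,r}$ every factor has order $0$, except for one factor $\nu'$ for each element of $I$ in block $r$. Therefore

$$\operatorname{ord}\gamma_{I,r}=2\,|I\cap(\text{block }r)|.$$

These numbers determine $I\in\mathcal I$.

Suppose that $\sum_{I\in\mathcal I}c_I\hat g_I=0$ is a nontrivial relation with the fewest terms. Applying $\Xi_r$ and then $T_r^{-1}$ gives

$$\sum_IT_r^{-1}(c_I\gamma_{I,r})\,\hat g_I=0.$$

By minimality, the two relations are proportional. Hence, for each $r$, $\operatorname{ord}\gamma_{I,r}$ is the same for all $I$ that occur. So only one $I$ occurs. This is impossible, since $v\hat g_I=Z_I=1+O(\varepsilon^2)$.

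Thus the determinant of the $\hat g_I$, $I\in\mathcal I$, in a fixed basis of $V^{\underline\ell}$ is a nonzero meromorphic function. Near a generic point $(\zeta^0,0)$ it is a power of $\varepsilon$ times a nonvanishing holomorphic function. So for every sufficiently small $\varepsilon\neq0$, the matrix $\mathcal G$ with columns $g_{F_I}|_H$ is generically invertible.

For any meromorphic solution $g$, the vector $\mathcal G^{-1}g$ is $\tau\mathbb Z^N$-periodic. This proves (i). ∎

## 7. Proof of Theorem C(ii)

We use two kinds of equivalence.

**Symmetries of the scalar system.** The system (4.4) is unchanged by permutations of $a,b,c,d$ and by the map $\iota:\nu\mapsto\nu'$. By Lemma 4.1, the higher-spin transport operators have the matrices

$$\big(v_J(T_rz)\,C_{T_r}(z)\,v^{J'}(z)\big)\big|_H,\qquad J,J'\text{ good}.$$

By Proposition 4.2, these matrices depend only on (4.4). So each of these symmetries is realized by the rational gauge transformation $\sum_{J\text{ good}}\tilde v^Jv_J$, where the tilde refers to the new parameters.

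**Spin reversal.** In the original gauge, apply $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ on every site. This commutes with the six-vertex R-matrix and preserves symmetric tensors. It replaces $(k_1,k_2,k_3,k_4)$ by $(k_2,k_1,k_4,k_3)$. By (2.1), this amounts to

$$b\mapsto1/b,\qquad \beta\mapsto a/\beta,\qquad d\mapsto 1/(qd),\qquad \alpha\mapsto1/(c\alpha).$$

After renormalizing $K^\pm$, we get an equivalence realizing the involution

$$\phi:(a,b,c,d;\nu)\mapsto\big(a,\ 1/b,\ c,\ 1/(qd);\ ac\,t^{n-1}/\nu\big).$$

Note that $\iota\phi$ sends $\nu$ to $\nu/(bd)$. Non-resonance is preserved by permutations, by $\iota$ and by $\iota\phi$, and it implies (2.3). So these equivalences can be composed freely.

Let $\pi$ exchange the second and fourth parameters. Then

$$\begin{aligned}(\pi\phi)^2&:(a,b,c,d;\nu)\mapsto(a,b/q,c,qd;\nu),\\ (\pi\iota\phi)^2&:(a,b,c,d;\nu)\mapsto(a,b/q,c,qd;q\nu).\end{aligned}$$

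Hence we can multiply $\nu$ alone by $q^{\pm1}$. Using permutations, we can also multiply any one of $a,b,c,d$ by $q$ while dividing another by $q$.

Conjugating the move $(a,b)\mapsto(qa,b/q)$ by $\phi$ gives

$$(a,b,c,d;\nu)\mapsto(qa,qb,c,d;q\nu).$$

Follow this by $\nu\mapsto\nu/q$ and $(c,d)\mapsto(qc,d/q)$. The result is $(qa,qb,qc,d/q;\nu)$. Iterating $m$ times proves (ii). ∎
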